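# Mapping of 2+1-dimensional octahedron growth onto interlacing particles: the dimer current and the sign of the KPZ nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the current of the driven dimer gas of Ódor, Liedke and Heinig to second order in the density of one species, in the limit of weak drive. The infinite-volume and long-time limits are taken first, and no closure approximation is used. The result shows that the growth velocity of the octahedron model, which is concave in the tilt for pure deposition, is not concave when the evaporation rate is close to the deposition rate. If the velocity is smooth, its Hessian has the isotropic KPZ signature at some tilts and the anisotropic signature at others.

## I. Introduction

The Kardar-Parisi-Zhang (KPZ) equation [1] for a surface of given mean tilt reads, in a moving frame,
$$\partial_t h=\sigma\nabla^2h+\tfrac12\langle\nabla h,\mathsf H\nabla h\rangle+\text{noise},$$
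where $\mathsf H$ is the Hessian of the growth velocity with respect to the tilt. In 1+1 dimensions the mapping onto the asymmetric simple exclusion process (ASEP) gives this velocity exactly. In 2+1 dimensions the velocity is expected to select the universality class. Wolf [2] predicted power-law roughness for $\det\mathsf H>0$ and logarithmic roughness for $\det\mathsf H<0$, the anisotropic class.

Ódor, Liedke and Heinig [3] mapped the octahedron model onto a lattice gas of dimers, with attachment rate $p$ and detachment rate $q$. From the first equation of the correlation hierarchy they obtained a nonlinearity proportional to $p-q$. They measured KPZ exponents at zero tilt, as had been done for hypercube stacking [4]. Larger simulations later refined these values [5].

For $q=0$, subadditivity gives a hydrodynamic limit with a concave velocity for models of this type [6]. For $q>0$ that argument fails, and the general theory [7] gives no information on the curvature. Explicit velocities with $\det\mathsf H<0$ are known for long-jump dynamics that preserve a Gibbs measure [8]. Toninelli [9] raised the possibility of models in which the sign of $\det\mathsf H$ depends on the tilt, noting that he knew no example.

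Here we determine the leading nonlinear term for the original nearest-neighbor dynamics, whose driven stationary state is unknown. Normalize $p+q=1$ and put $\varepsilon=p-q$. Let $a,b\in(0,1)$ be the densities of slopes $-1$ in the two lattice directions. Let $J(a,b)$ be the dimer current, that is, the net number of attachments per site and unit time in the infinite system.

**Theorem.** *For every $b\in(0,1)$,*
$$\lim_{\varepsilon\to0}\ \limsup_{a\to0}\left|\frac{\varepsilon a-J(a,b)}{\varepsilon a^2}-\Lambda(b)\right|=0,\qquad \Lambda(b)=2+\pi(1-2b)\cot\pi b. \tag{1}$$

**Corollary.** *There is $\varepsilon_0>0$ such that $J$ is not concave for $0<\varepsilon<\varepsilon_0$. If $J$ is smooth on $(0,1)^2$ for such an $\varepsilon$, then $\det\mathsf H$ is positive on one nonempty open set of tilts and negative on another.*

The proof compares the driven gas with an equilibrium lozenge tiling that uses the same clocks. Couplings of this kind were used for reversible interfaces by Funaki and Spohn [10], and our exponential weights are related to those of [11]. The dilute limit of the tiling is Boutillier's bead process [12]. A continuum bead dynamics was recently studied in [13], but we work on the lattice throughout.

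## II. Mapping onto interlacing particles

The heights $h(x,r)\equiv x+r \pmod 2$ differ by $\pm1$ between neighbors. A local minimum rises by 2 at rate $p$, and a local maximum falls by 2 at rate $q$. The function $n=(x+r-h)/2$ has increments 0 or 1, with means $a$ and $b$ in the two directions.

As is customary for tilings, we record the positions of its jumps. For $i\in\mathbb Z^2$ set
$$X_i=\max\{x:\ n(x,i_2-i_1)\le i_2\}.$$
With $e=e_1+e_2$, the slope constraints become
$$X_{i+e_1}\ge X_i,\qquad X_{i+e_2}\ge X_i,\qquad X_{i+e}\ge X_i+1. \tag{2}$$
Each particle jumps right at rate $p$ and left at rate $q$, unless this violates (2). The updates are
$$X_i\to\min(X_i+1,X_{i+e_1},X_{i+e_2},X_{i+e}-1),$$
$$X_i\to\max(X_i-1,X_{i-e_1},X_{i-e_2},X_{i-e}+1).$$
They preserve order and commute with integer shifts, so they do not expand the supremum norm. The gaps $u_\alpha(i)=X_{i+e_\alpha}-X_i$ have means
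$$g=(g_1,g_2)=N(b,1-b),\qquad N=1/a.$$
We write $|i|=|i_1|+|i_2|$.

**Lemma 1.** *Let $X_i(0)=\lfloor g\cdot i\rfloor$. There is a number $V$ such that $P(|X_i(t)-g\cdot i-Vt|>Ct^{2/3})\le Ce^{-t^c}$.*

*Proof.* Freeze the particles with $|i|>Ct$, and allow each particle at most $t^{1/10}$ attempts per unit time interval. This changes $X_0(t)$ with probability at most $Ce^{-t^c}$. In the modified process, resampling one unit interval changes $X_0(t)$ by at most $2t^{1/10}$. The bounded-differences inequality therefore concentrates $X_0(t)$ within $t^{2/3}$ of its mean $\bar X(t)$.

By monotonicity, each $X_i(t)-g\cdot i$ is within distance 1 of a copy of $X_0(t)$. A union bound over $|i|\le Ct$ and a restart at time $t$ give
$$|\bar X(t+t')-\bar X(t)-\bar X(t')|\le Ct^{2/3}\qquad(t'\le t).$$
Hence $\bar X(t)=Vt+O(t^{2/3})$. ∎

It follows that $h(0,t)/t\to2J$ with $J=aV$. On an $L\times L$ torus the same estimate holds up to time $cL$ and can be iterated, so $J$ is also the limit of the stationary currents of periodic systems.

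Since $|V|\le1$, the lattice symmetries give
$$|J|\le\min(a,b,1-a,1-b). \tag{3}$$
The reflection $X_i\to-X_{-i}$ gives
$$V(p,q)=-V(q,p). \tag{4}$$
By coupling, $V$ is nondecreasing in $p$, so $J\ge0$ for $p\ge q$.

Let $c_\alpha(i)=\mathbf 1\{u_\alpha(i)=0\}$ indicate a *contact*, and put $c=c_1+c_2$. Let $B_i^+$ and $B_i^-$ indicate that the right or left jump of particle $i$ is blocked, and put $B_i=B_i^++B_i^-$. Let $m_i$ indicate a *multiple contact*:
$$X_{i+e}=X_i+1,\quad\text{or}\quad X_{i-e}=X_i-1,\quad\text{or}\quad X_{i-e_1}=X_{i-e_2}=X_i.$$
Then $B_i^+\le c(i)+m_i$ and $|B_i^--\sum_\alpha c_\alpha(i-e_\alpha)|\le m_i$. For summable positive weights $W_i$ this yields
$$\sum_iW_i(pB_i^+-qB_i^-)\le\sum_{i,\alpha}c_\alpha(i)\,(pW_i-qW_{i+e_\alpha})+\sum_iW_im_i. \tag{5}$$

From now on $p,q\in[\frac13,\frac23]$, and $\mathcal G$ denotes the generator plus $\partial_t$.

## III. The contact estimates

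We first show that multiple contacts are negligible at low density. This is a lattice analogue of a property of reflected Brownian motion [14]. Put $\Delta_i(t)=X_i(t)-X_i(0)-\varepsilon t$.

**Lemma 2.** *Fix $\gamma,k,t_0>0$ and let $T=t_0N^2$. Uniformly in $i$ and in initial states with all gaps in $[\gamma N,N/\gamma]$,*
$$E\int_0^Te^{k|\Delta_i|/N}B_i\,dt=O(N),\qquad E\int_0^Te^{k|\Delta_i|/N}m_i\,dt=o(N).$$

*Proof.* We may enlarge $k$ and recenter the labels. Let $y_i=e^{-|i|-k\Delta_i/N}$. Then
$$\mathcal Gy_i=(k/N)\,y_i(pB_i^+-qB_i^-)+O(y_i/N^2).$$
If $B_i^+=1$, some $j\in i+\{e_1,e_2,e\}$ has $B_j^-=1$ and $X_j\le X_i+1$. For this $j$ we have $y_j\ge e^{k\gamma-3}y_i$. Thus $\sum y_iB_i^+\le\frac1{10}\sum y_iB_i^-$ for large $k$.

The mirror argument handles the opposite exponent. For $S_k=\sum_i2e^{-|i|}\cosh(k\Delta_i/N)$ we obtain
$$\mathcal GS_k\le\frac{C}{N^2}S_k-\frac{k}{5N}\sum_ie^{-|i|+k|\Delta_i|/N}B_i. \tag{6}$$
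This proves the first claim and bounds $ES_k$ at stopping times up to $T$.

Put $d=2X_0-X_{-e_1}-X_{-e_2}$. A multiple contact at $i$ implies the translate, by $i$ or $i+e$, of the event $\{B_0^-=1,\ d\le2\}$. In the latter case $|\Delta_{i+e}-\Delta_i|\le CN$. So it suffices to treat this event.

Let $\sigma$ be the first time that $S_k>D$. By (6) and $S_k^2\le CS_{2k}$, the times after $\sigma$ contribute at most
$$CN\,E[S_k(\sigma);\sigma<T]\le CN/D. \tag{7}$$

For the earlier times take $1\le M\le\gamma N/20$ and $F=U_0U_1U_2$, where
$$U_0=\sum_{l\in\mathbb Z_{\ge0}^2}100^{|l|}e^{-2X_l/M},\qquad U_\alpha=\sum_{l\in\mathbb Z_{\ge0}^2}100^{|l|}e^{X_{-e_\alpha-l}/M}.$$
Before $\sigma$ we have $|\Delta_i|\le N(\ln D+|i|)/k$. Hence $X_l-X_0$ and $X_{-e_\alpha}-X_{-e_\alpha-l}$ are at least $(\gamma N|l|/2-C_DN)_+$, and so $F\le C_De^{-d/M}$.

Since $F$ is invariant under a common shift, Taylor's formula gives
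$$\mathcal GF=-\sum_j(pB_j^+-qB_j^-)\,\partial_jF+O(F/M^2).$$
We pair blocked jumps as above within each factor, using $\frac13-\frac23\cdot\frac{3\exp(2)}{100}>\frac16$. This gives
$$\mathcal GF\le CF/M^2-e^{-d/M}B_0^-/(3M).$$
Therefore
$$E\int_0^{\sigma\wedge T}B_0^-\mathbf 1_{d\le2}\,dt\le C_DM+C_D\,E\int_0^T\frac{e^{-d/M}}M\,dt.$$
Averaging over dyadic $M$ bounds the left side by
$$\frac{C_D}{\ln N}\Big(N+E\int_0^T\frac{dt}{1+d}\Big). \tag{8}$$

To estimate the integral, let $\psi^2$ be $R^2$ plus the sum of the squared distances of $X_0,X_{-e_1},X_{-e_2}$ from their mean. The function $\psi$ is shift invariant and 1-Lipschitz. Its Laplacian is at least $1/\psi$, and its third derivatives are $O(\psi^{-2})$. For a large constant $R$,
$$\mathcal G\psi\ge1/(4\psi)-B_0-B_{-e_1}-B_{-e_2}.$$
Since $\psi\le R+d$, (6) shows that the integral in (8) is $O(N)$.

The weight $e^{k|\Delta_0|/N}$ is at most $D$ before $\sigma$. Combine (7) and (8), and let $N\to\infty$ and then $D\to\infty$. ∎

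Next we introduce the reference system $Y$. It obeys only the first two constraints in (2), and its particles jump in each direction at rate $p_0=\min(p,q)$. Primes denote its gaps and indicators.

The points $(r,x)=(i_2-i_1,\ Y_i+i_2)$ are the lozenges of one type in a tiling of the plane. Fix $\beta\in(0,\infty)^2$ and take the ergodic Gibbs measure with mean gaps $g'=N\beta$. These points have density $\rho=1/(1+g_1'+g_2')$. They form a determinantal process [15] with translation-invariant kernel
$$\mathcal K(r,x)=\frac1{2\pi \mathrm i}\int_{\bar\zeta}^{\zeta}(1-w)^rw^{-x-1}dw.$$
The path crosses $(0,1)$ for $r\ge0$ and $(-\infty,0)$ for $r<0$. The triangle with vertices $0,1,\zeta$ has angles $\phi_0=\pi\rho$, $\phi_1=\pi\rho g_1'$ and $\phi_2=\pi\rho g_2'$. After $x$ is divided by $N$, the process converges to the ergodic bead process [12].

We condition on a point at the origin and give it the label 0. The resulting Palm law of the gaps is invariant under label shifts. By the Gibbs property it is reversible for the dynamics of $Y$.

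**Lemma 3.**

(a) *The mean $\nu=Ec'(0)$ satisfies $N\nu\to\Lambda(\beta_1/|\beta|)/|\beta|$. For two distinct gaps sharing a particle and $0\le M\le N$, the probability that one is 0 and the other is at most $M$ is $O((M+1)/N^2)$.*

(b) *Let a block consist of an $\ell\times\ell$ square of labels and a time interval of length $\ell N^2$. Let $\Gamma=N^{-1}\int\sum_i c'(i)\,dt$ over a block. Then $\limsup_NE|\Gamma-E\Gamma|=o(\ell^3)$ as $\ell\to\infty$, uniformly in $p_0$.*

(c) *Fix $\delta,\tau>0$. With probability tending to 1 as $N\to\infty$ and then $s\to0$,*
$$|Y_i(t)-g'\cdot i|\le\tfrac12\delta N(s^{-1}+|i|)\quad\text{for all $i$ and all } t\le\tau N^2/s^2. \tag{9}$$

*Proof.* (a) Contacts are pairs of points at displacement $(1,0)$ or $(1,1)$. Direct integration gives
$$\mathcal K(1,0)=\rho-\frac{\operatorname{Im}\zeta}\pi,\qquad\mathcal K(-1,0)=-\frac{\phi_2}\pi,$$
$$\mathcal K(1,1)=-\rho-\frac{\operatorname{Im}\zeta^{-1}}\pi,\qquad\mathcal K(-1,-1)=\frac{\phi_1}\pi.$$
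Dividing the two-point determinant by $\rho$, we find
$$Ec_1'=\rho+\frac{\phi_2}\pi\Big(1-\frac{\sin\phi_0\sin\phi_1}{\phi_0\sin\phi_2}\Big)=\rho(1-\phi_2\cot\phi_2)+O(N^{-2}).$$
The same holds with the indices 1 and 2 exchanged. Adding the two gives the stated limit.

For $|r|\le2$ and $|x|\le3N$, move the contour to a path of length $O(1/N)$ at distance of order $1/N$ from 1. Including the residue at 0 when $r<0$, we get $\mathcal K(r,x)=O(N^{-1-r})$. The relevant three-point determinants are therefore $O(N^{-3})$, which proves the second assertion.

(b) Fix a small $\omega>0$ and put $M=\lceil\omega N\rceil$. For a gap $u'=u_\alpha'(i)$ let $\chi=(M-u')_+^2/(2M)$. Then
$$\mathcal G\chi=2p_0\big(M^{-1}\mathbf 1_{u'<M}-c_\alpha'(i)\big)+\mathcal R.$$
The remainder comes from other contacts of the two particles while $u'\le M$, and from $O(1/M)$ corrections at $u'=0$ and $u'=M$. By (a) and the kernel bound, $E|\mathcal R|=O(\omega/N)$.

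The martingale of $\chi$ has variance $O(\ell N^2)$ over the block. So, up to an $L^1$ error $O(\omega+\ell^{-1/2})$, the quantity $\Gamma/\ell^3$ is the block average of $\omega^{-1}\sum_\alpha\mathbf 1\{u_\alpha'<M\}$.

At each fixed time the rescaled gaps converge in law to those of the Palm bead process. That law is ergodic under label shifts, because the bead process is ergodic under translations. The $L^1$ ergodic theorem, followed by $\omega\to0$, proves (b).

(c) Let $n'(r,x)$ be the label $i_2$ of the last point of row $r$ at or before $x$. Along lattice lines its increments are discrete sine processes, which have nonpositive covariances. Before conditioning, therefore,
$$\operatorname{Var}[n'(r,x)-n'(0,0)]\le2(|r|+\rho|x|).$$
Fix $\delta_1>0$. In coordinates $(r,x/N)$, apply Chebyshev's inequality on a grid of small relative mesh in each dyadic annulus, and interpolate by monotonicity. The failure probabilities are summable over scales, uniformly in $N$.

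This estimate passes to the Palm law by the Cauchy-Schwarz inequality, since the number of points in $\{0\}\times[0,N]$ has bounded second moment. Inverting $n'$ gives
$$|Y_i(0)-g'\cdot i|\le\delta_1N(s^{-1}+|i|)$$
for all $i$, with probability tending to 1.

Now tile the labels by squares of side $R=\lceil\delta_1/s\rceil$, indexed by $j\in\mathbb Z^2$. By reversibility, the total displacement in a square is half the difference of a forward and a backward martingale increment [16]. Each martingale has unit jumps at rate at most $R^2$. Hence the maximal displacement of the square's average, up to time $\tau N^2/s^2$, has fourth moment $O(N^4)$.

The probability that the average of some square $j$ moves by more than $\delta_1NR(1+|j|)$ is thus $O(R^{-4})$. Each $Y_i$ lies between the averages over the squares diagonally behind and ahead of its own. Taking $\delta_1$ small gives (9). ∎

## IV. Results

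### A. The current

Put $\theta=\ln(p/q)$ and $s=|\theta|$, so that $\theta=2\varepsilon+O(s^3)$. We prove, for either sign of $\theta$,
$$\limsup_{s\to0}\ \limsup_{N\to\infty}\ s^{-1}\big[N(\varepsilon-V)-\varepsilon\Lambda(b)\big]\le0. \tag{10}$$
By (4), the two signs give matching upper and lower bounds. Since $J=V/N$, this proves the Theorem.

Fix $0<\eta<1$, $K\ge8/\min(b,1-b)$ and $\tau\ge1$, and set
$$\kappa=Ks/N,\qquad\delta=\eta/(3K),\qquad T=\tau N^2/s^2.$$
All estimates below hold for $s$ small and then $N$ large. Constants $C$ may depend on $b,K,\eta$. Constants $C_\tau$ may also depend on $\tau$.

Define the lag $\xi_i=g\cdot i+\varepsilon t-X_i$. By (2),
$$\xi_{i-l}\ge\xi_i-N|l|\qquad(l\in\mathbb Z^2_{\ge0}). \tag{11}$$
In Steps 1–3 we start from the cone $X_i(0)=\lfloor g\cdot i-\delta N|i|\rfloor$, to which Lemma 2 applies.

**Step 1: a rough bound.** Let
$$W_i=e^{\kappa(\xi_i-2\delta N|i|)},\qquad\mathcal W=s^2\sum_iW_i.$$
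Then $\mathcal W(0)\le C$. By (11), $W_{i+e_\alpha}\le e^{2Ks}W_i$, and therefore
$$W_i\le Cs^2\sum_{l\in[0,1/s]^2}W_{i-l}\le C\mathcal W. \tag{12}$$
At a contact, $W_{i+e_\alpha}\ge e^{3s}W_i$. Thus (5) gives
$$\mathcal G\mathcal W\le\kappa^2\mathcal W-\tfrac12\kappa s^3\sum_iW_ic(i)+\kappa s^2\sum_iW_im_i.$$
By Lemma 2, the expected integral of the last term vanishes as $N\to\infty$. Also $\kappa^2T=K^2\tau$. For every stopping time $\sigma$ we obtain
$$E\mathcal W(\sigma\wedge T)\le C_\tau,\qquad\kappa s^3E\int_0^T\sum_iW_iB_i\,dt\le C_\tau,\qquad Ee^{2\kappa\xi_0(T)}\le C_\tau. \tag{13}$$
The third bound follows from the same argument applied to $W_i^2$.

**Step 2: comparison with equilibrium.** Take $Y$ as in Section III, with
$$g_\alpha'=g_\alpha-N(\operatorname{sgn}\theta+\eta)/K.$$
Let $X$ and $Y$ share their clocks of rate $p_0$, and give each $X_i$ one additional clock of rate $|\varepsilon|$. Define
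$$\mu=p_0(e^{\theta+2\eta s}-1)=\varepsilon+\eta s+O(s^2),$$
$$H_i=e^{\kappa(Y_i-g'\cdot i-\delta N|i|-\mu\nu t)},\qquad Z_i=W_iH_i,\qquad\mathcal Z=s^2\sum_iZ_i.$$
The slope $g'$ is chosen so that
$$\theta\le\ln\frac{Z_{i+e_\alpha}}{Z_i}+\kappa\,[u_\alpha(i)-u_\alpha'(i)]\le\theta+2\eta s. \tag{14}$$
At a contact of $X$, (14) gives $qZ_{i+e_\alpha}\ge pZ_i$. The contact terms in (5) are then nonpositive and can be discarded. This is why we do not need the driven stationary state. At a contact of $Y$, (14) gives $p_0(Z_{i+e_\alpha}-Z_i)\le\mu Z_i$.

The difference $X_i-Y_i$ jumps at rate at most $|\varepsilon|+B_i+B_i'$. Hence
$$\mathcal GZ_i\le\kappa Z_i\big[pB_i^+-qB_i^-+p_0(B_i'^--B_i'^+)-\mu\nu\big]+\kappa^2Z_i(|\varepsilon|+B_i+B_i').$$
Summing over $i$ gives
$$\mathcal G\mathcal Z\le\kappa\mu s^2\sum_iZ_i\,[c'(i)-\nu]+s^2\sum_iZ_i\big[\kappa m_i+\kappa c_1'(i)c_2'(i)+\kappa^2(|\varepsilon|+B_i+B_i')\big]. \tag{15}$$

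Let $\sigma$ be the first time that $\mathcal W>A$ or (9) fails, where $A$ is a large constant. By (13) and Lemma 3(c),
$$P(\sigma\le T)\le C_\tau/A+o(1).$$
Before $\sigma$,
$$W_i\le CA,\qquad H_i\le C_\tau e^{-\eta s|i|/6}. \tag{16}$$
By Lemmas 2 and 3(a), the second sum in (15) has expected integral $O(|\varepsilon|)$ up to time $\sigma\wedge T$, once $N\to\infty$. Moreover $\mathcal Z(0)\le C$ on $\{\sigma>0\}$. Thus
$$E[\mathcal Z(T);\sigma>T]\le C+CI+o(1),\qquad I=\frac{s^4}N\,E\Big|\int_0^{\sigma\wedge T}\sum_iZ_i\,[c'(i)-\nu]\,dt\Big|. \tag{17}$$

**Step 3: $I$ tends to zero.** In this step constants may depend on $A$ and $\tau$. Divide space-time into the blocks $Q$ of Lemma 3(b), and use the weights $Z_i\mathbf 1_{t<\sigma\wedge T}$. A block contributes at most
$$s^4\big(\sup_QZ\cdot|\Gamma_Q-E\Gamma_Q|+\operatorname{osc}_QZ\cdot E\Gamma_Q\big),$$
where osc is the supremum minus the infimum, and $E\Gamma_Q=O(\ell^3)$.

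The bounds on $Z$ from (16) sum over blocks to $O(s^{-4}\ell^{-3})$. By Lemma 3(b), the expected sum of the first terms is arbitrarily small for large $\ell$. It remains to show, for fixed $\ell$, that
$$s^4\sum_QE\operatorname{osc}_QZ=O(s).$$
The single time layer containing $\sigma\wedge T$ contributes $O(s^2)$. In each earlier block,
$$\operatorname{osc}Z\le\sup H\,\big(\operatorname{osc}W+CA\operatorname{osc}\ln H\big).$$
There are three contributions.

- The gaps of $Y$, and its displacements during a block, have mean $O(N)$ by stationarity and Lemma 3(a). Hence $E\operatorname{osc}\ln H=O(s)$, and by (16) the total is $O(s)$.
- At the initial time of a layer, the spatial variation of $W$ satisfies
$$\sum_i|W_{i+e_\alpha}-W_i|=2\sum_i(W_{i+e_\alpha}-W_i)_+\le Cs\sum_iW_i=O(1/s).$$
There are $O(s^{-2})$ layers, so the total is $O(s)$.
- During a block, the stopped process $W_i$ changes by a martingale of $L^2$ norm $O(s)$ and by a drift of absolute rate at most $\kappa^2W_i+\kappa W_iB_i$. By (16) and the second bound in (13), the total is $O(s)$.

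Thus $I\to0$.

On $\{\sigma>T\}$, (9) and (12) give $e^{\kappa\xi_0(T)}\le Ce^{\kappa\mu\nu T}\mathcal Z(T)$. By (13) and the Cauchy-Schwarz inequality, the complementary event contributes at most $C_\tau A^{-1/2}+o(1)$ to $Ee^{\kappa\xi_0(T)}$. Since $|\kappa\mu\nu T|\le C\tau$, we can choose $A$ so large that
$$\Theta:=Ee^{\kappa\xi_0(T)}\le Ce^{\kappa\mu\nu T}. \tag{18}$$
The constant here does not depend on $\tau$.

**Step 4: iteration to infinite time.** Start now from $X_i(0)=\lfloor g\cdot i\rfloor$, and let $z_k=\sup_iEe^{\kappa\xi_i(kT)}$. At time $kT$ define
$$\lambda_i=\sup_j\big(\xi_j-\delta N|j-i|\big).$$
Averaging (11) over $l\in[0,1/s]^2$ gives
$$e^{\kappa\lambda_i}\le Cs^2\sum_je^{\kappa\xi_j-\eta s|j-i|/3},$$
and hence $Ee^{\kappa\lambda_i}\le Cz_k$.

The configuration at time $kT$ lies above the cone centered at $i$ and shifted by $\lfloor g\cdot i+\varepsilon kT-\lambda_i\rfloor$. By monotonicity, $\xi_i((k+1)T)$ is at most $\lambda_i+1$ plus an independent copy of the lag in (18). Therefore $z_{k+1}\le C\Theta z_k$.

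Jensen's inequality and Lemma 1 now give $\kappa T(\varepsilon-V)\le\ln(C\Theta)$, that is,
$$N(\varepsilon-V)\le\mu N\nu+Cs/\tau.$$
Apply Lemma 3(a) and let $s\to0$. Then let $\tau\to\infty$, and finally $K\to\infty$ and $\eta\to0$, so that $g'/N\to(b,1-b)$. This proves (10) and the Theorem. ∎

The proof also applies when the third constraint in (2) is omitted. The same expansion of $V$ therefore holds for the cube stacking model [4].

### B. The sign of the nonlinearity

Put $f=1/\Lambda$. The Hessian determinant of the truncated current $\varepsilon(a-a^2/f(b))$ is $-2\varepsilon^2a^2f''/f^3$. With $x=\frac\pi2|1-2b|$ we have $\Lambda=2(1+x\tan x)$. Differentiating twice shows that $f''$ has the sign of $(x-\cos x)(1-\sin x)$. Thus $f$ is strictly convex for $\min(b,1-b)<b_c$, where
$$b_c=\frac12-\frac{x_*}\pi\approx0.265,\qquad x_*=\cos x_*. \tag{19}$$

*Proof of the Corollary.* Choose $0<b_0<b_1<b_c$. Let $\bar b$ be their mean, and let $\bar f$ be the mean of $f(b_0)$ and $f(b_1)$, so that $\bar f>f(\bar b)$. Consider the points $(\lambda f(b_j),b_j)$, $j=0,1$, and their midpoint.

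By the Theorem, for small $\varepsilon$ and then small $\lambda$, the values of $(\varepsilon a-J)/(\varepsilon\lambda^2)$ at these three points are arbitrarily close to
$$f(b_0),\qquad f(b_1),\qquad\bar f^2/f(\bar b).$$
The last number exceeds the mean $\bar f$ of the first two. So $\varepsilon a-J$ is not convex, and $J$ is not concave.

Suppose that $J$ is smooth. Its second derivative along this segment is positive on some interval. As $J\ge0$, it is positive at a point where $J>0$. Let $\Omega$ be the component of $\{J>0\}$ containing that point. By (3), $J$ vanishes on $\partial\Omega$.

For small $\omega>0$, the function $J+\omega(a^2+b^2)$ has an interior maximum in $\Omega$. There $\mathsf H$ is negative definite, so $\det\mathsf H>0$ on an open set.

Assume that $\det\mathsf H\ge0$ throughout $\Omega$. The projective map $(a,b,J)\mapsto(a,b,1)/J$ sends the graph over $\Omega$ to a properly embedded, hence complete, surface. It multiplies the second fundamental form by a nonvanishing function.

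By Sacksteder's theorem [17], a complete connected smooth surface in $\mathbb R^3$ whose Gaussian curvature is nonnegative everywhere and positive somewhere bounds a convex body. So $\mathsf H$ is negative semidefinite on all of $\Omega$. This contradicts the choice of $\Omega$, and hence $\det\mathsf H<0$ on an open set. ∎

We can also compare (1) with the one-dimensional mapping. An isolated level line of $n$ is an ASEP with particle speed $\varepsilon g_1/(1+g_1)$. Independent lines would carry the current
$$\frac{\varepsilon ab}{a+b}=\varepsilon\Big(a-\frac{a^2}b+\dots\Big).$$
For $b<1/2$,
$$1/b-\Lambda(b)=(1-2b)(1/b-\pi\cot\pi b)>0.$$
At weak drive and small $a$, the mutual exclusion of the lines therefore makes them move faster than isolated ones.

## V. Conclusions and outlook

We have obtained the leading nonlinear term of the dimer current from the microscopic rules. Its coefficient depends on the tilt strongly enough to destroy concavity. The Hopf-Lax description that holds for pure deposition thus cannot extend to all $p>q$. The Hessian determinant of the truncated current changes sign at the explicit density (19).

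The limits in (1) are ordered, and the proof gives no value for $\varepsilon_0$. We have not proved smoothness of $J$ or any roughness exponent, and our result does not conflict with the zero-tilt simulations of [3,5].

If $J$ is smooth and Wolf's criterion holds, the weakly driven octahedron model has power-law roughness at some tilts and logarithmic roughness at others, with the same rates. Dimer simulations at small $a$, on both sides of $b_c$, could test this prediction. It remains open whether concavity survives for small $q>0$.
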